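\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Pos}{\mathrm{PosSLP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\res}{\mathrm{res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title{Packing Circles into a Square Is PosSLP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that deciding whether a set of circles with rational radii fits in a
unit square is hard for $\NP^{\Pos}$, where PosSLP is the problem of finding the
sign of an integer given by an arithmetic circuit. Hence circle packing is not in
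NP, unless PosSLP and the sum of square roots problem both lie in
$\NP\cap\mathrm{coNP}$. The instances consist only of circles and the square.
Two unconditional results follow. Some instances have rational packings, but each
of these takes exponentially many bits to write. Other instances have no packing,
but have one after a doubly exponentially small augmentation of the bin.

The reduction forces the circles to form a slightly perturbed square grid, in
which rigid blocks slide along a network of cracks. The directions of the
contacts across the cracks carry out an exact computation.
\end{abstract}

\section{Introduction}

An instance of the \emph{circle packing problem} is a list of rational radii,
written in binary. The question is whether circles (that is, disks) with these
radii can be placed in the unit square with disjoint interiors.
Demaine, Fekete and Lang~\cite{DFL} showed that the problem is NP-hard.

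Algorithms for packing circles also meet a numerical obstacle. The approximation
scheme of Miyazawa \emph{et al.}~\cite{MPSSW} decides by quantifier elimination
whether a few circles fit in a bin. It then rounds the centers, which requires a
bin of height $1+\gamma$, and takes time polynomial in $\log 1/\gamma$. The
authors ask whether rational solutions can always be obtained without
augmentation. Behind this lies a more basic question: is high precision
intrinsic to circle packing, or does every feasible instance have a short
certificate? Abrahamsen, Miltzow and Seiferth~\cite{AMS} proved that several
packing problems are $\exists\mathbb R$-complete, and listed circles in a square
as an open case. They observed that circles seem to give constraints of only one
curvature, so that the problem might belong to NP.

\subsection{Our results and techniques}

In the problem PosSLP~\cite{ABKM}, we are given a straight-line program that
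computes an integer from~$1$ using $+,-,\times$, and we ask whether this integer
is positive. An oracle for PosSLP gives exactly the power of unit-cost real
arithmetic on discrete inputs. PosSLP is not known to lie in the polynomial
hierarchy.

We show that circle packing is $\NP^{\Pos}$-hard under polynomial-time many-one
reductions (Theorem~\ref{thm:main}). So it has no short certificates of any kind,
unless $\NP=\NP^{\Pos}$. Without any assumption, we show that rational packings
may need exponentially many bits, and that feasibility may change under an
augmentation for which $\log 1/\gamma$ is exponential
(Corollary~\ref{cor:bits}).

The proof has to overcome three difficulties. First, the input does not say where
any circle goes. We prove a sharp area inequality that forces a square grid, and
then perturb the radii so that the circles fit together like a jigsaw puzzle.
Second, all constraints are inequalities, and the contact graph is planar. We use
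one gate, the reflection of two vectors in their sum, which can be realized by a
ring of six touching circles. Four mirror copies of the computation are joined,
and a conservation law forces every contact to be exact. Third, a jammed packing
is overdetermined, so its radii cannot be rounded. We give a rational
construction that holds any three nearly tangent rational circles apart.

\subsection{Related works}

The closest works are~\cite{DFL}, from which we take the idea of filling pockets
with ever smaller circles, and~\cite{AMS}, whose reductions need rotations or
pieces and containers with hyperbolic arcs. Recognition problems for circles, in
which the contacts or crossings are prescribed, are often
$\exists\mathbb R$-complete~\cite{MM,LS,Penny}. Approximation schemes
after~\cite{MPSSW} include one for the knapsack problem with spheres~\cite{Ach},
and one for bin packing of polygons without augmentation~\cite{DSM}. For the
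complexity of PosSLP and of $\exists\mathbb R$, see~\cite{ABKM,BJ,Mei}.

Several of our tools are known. The gate is Adler's polygon
recutting~\cite{Adler}. Simulating arithmetic by Taylor expansions at tiny
arguments follows Miltzow and Schmiermann~\cite{MS}. Our area inequality refines
the circumscribed polygon method of Fejes T\'oth~\cite{FT}. In the whole plane,
the optimality of the grid with radii $1$ and $\sqrt2-1$ is due to
Heppes~\cite{Hep}; we need a version that is exact in a square. Certifying
jamming by stresses goes back to Roth and Whiteley~\cite{RW}. We also use the
duality between line diagrams and tilings~\cite{Max,dB}, wires resembling the
honeycombs of~\cite{KT}, and the idea of undoing a computation by its mirror
image~\cite{Ben}.

\paragraph{Organization}
Section~\ref{sec:gates} reduces the problem to circuits of recutting gates.
Section~\ref{sec:grid} forces the grid, and Section~\ref{sec:rational} fills its
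pockets with rational circles. Section~\ref{sec:reduction} describes the
reduction, and Section~\ref{sec:analysis} analyzes it.
Section~\ref{sec:final} has some final remarks.

\section{Computing Through Polygon Recutting}\label{sec:gates}

We reduce from the following problem.

\begin{definition}
An instance of the \emph{sign problem} is a straight-line program of size $O(n)$
over $+,-,\times$, with the constant $1$, variables $x_1,\dots,x_n$, and outputs
$f_1,\dots,f_l$. It is feasible if some $x\in\{\pm1\}^n$ makes all outputs
positive.
\end{definition}

This problem is $\NP^{\Pos}$-hard. Indeed, let $x$ encode a run of the machine,
including its queries and the answers. One output is an arithmetized Boolean
circuit that checks that the run is accepting. The others evaluate the queries
by a universal program and check the answers. Division by $2$ is avoided by
carrying positive denominators. Replacing $f_j$ by $2f_j-1$, we may assume that
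no output is ever zero.

We identify the plane with $\mathbb C$. A \emph{wire} carries a number $wy$,
where the \emph{weight} $w$ is a constant and the \emph{label} $y$ has modulus
one. The \emph{angle} of the wire is $\arg y$.

\begin{definition}
A \emph{gate} maps $(z_1,z_2)$ to $(p\bar z_1,p\bar z_2)$, where
$p=(z_1+z_2)/(\bar z_1+\bar z_2)$. Its output weights are its outputs when both
input labels equal $1$.
\end{definition}

A gate preserves $|z_1|$, $|z_2|$ and $z_1+z_2$, and commutes with multiplication
by a complex constant. Fix $a\in(1,2)$. A \emph{circuit} has \emph{light} wires,
of weight $1$, and \emph{heavy} wires, of weight~$a$. Each gate takes one wire of
each kind, and no wire enters two gates. The sources are light inputs and
\emph{fresh} wires, whose label is $1$. A gate maps $(u,av)$ to $(vP,\,a\,uP)$,
where $P=(u+av)/(v+au)$. In terms of light and heavy angles, this is
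\begin{equation}\label{eq:gate}
(\alpha,\beta)\mapsto\big(\beta+\psi(\alpha-\beta),\ \alpha+\psi(\alpha-\beta)\big),
\qquad \psi(x)=2\arctan\Big(\mu\tan\frac x2\Big),\quad \mu=\frac{1-a}{1+a}.
\end{equation}

\begin{lemma}\label{lem:circuit}
Given an instance of the sign problem, we can build in polynomial time a circuit,
independent of $a$, with input angles $t_0,\dots,t_n$ and output angles
$\theta_1,\dots,\theta_l$, such that the following holds. If
$0<\varepsilon\le(|\mu|/2)^{\poly(n)}$, $t_0=\varepsilon$, and
$t_i=\varepsilon x_i$ with $x\in\{\pm1\}^n$, then $\theta_j$ has the sign of
$f_j(x)$, and $0<|\theta_j|<2^{-2^n}$.
\end{lemma}

\begin{proof}
All circuits are odd and analytic, and
$\psi(x)=\mu x+\mu(1-\mu^2)x^3/12+O(x^5)$. To first order, a gate with a fresh wire
turns a light $\alpha$ into $(\mu\alpha,(1+\mu)\alpha)$, and a heavy $\beta$ into
$((1-\mu)\beta,-\mu\beta)$. So, on light wires and to first order, we can multiply
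by $\mu$, by $1-\mu^2$, and by $-\phi$, where $\phi=\mu(1-\mu^2)$. We can also
turn $\alpha$ into the pair $(\mu\alpha,(1-\mu^2)\alpha)$, and a pair
$(\alpha,\alpha')$ into $\mu\alpha+(1-\mu^2)\alpha'$. Supplying the missing
factors, we get identity, negation, copying and addition, each with the same
factor $\phi$.

To obtain a cube, apply a gate to $(X,0)$. Apply $\Psi=\psi\circ\psi$ to both
outputs, using fresh wires, and feed the results to another gate. With
$A=\psi(X)$, its heavy output is
\[
\Psi(A)+\psi\big(\Psi(A)-\Psi(X+A)\big)=-\tfrac14\mu^4(1-\mu^4)(1+\mu)X^3+O(X^5),
\]
which we transfer to a light wire. Now
$24XYZ=\sum_{s,s'=\pm1}ss'(X+sY+s'Z)^3$. So we can build a \emph{layer} that maps
$(E,X_1,X_2,\dots)$ to $\kappa$ times $(E^3,X_1E^2,X_2E^2,\dots)$, followed by one
new entry $\kappa(X_i\pm X_j)E^2$ or $\kappa X_iX_jE$. The error is at most $K$
times the fifth power of the largest input, where
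$\kappa\ge(|\mu|/2)^{\poly(n)}$ and $\kappa,K\le2^{\poly(n)}$.

First apply the cube circuit, with positive leading coefficient, $cn$ times to
each input, where $c$ is a large constant. By oddness, the result is exactly
$A_0(1,x_1,\dots,x_n)$, with $0<A_0\le\varepsilon^{2^{cn}}$. Then use one layer
for each instruction. After $j$ layers, the angles are $A_j=\kappa A_{j-1}^3$
times numbers within $e_j$ of the values of the program. These values are at most
$B=2^{2^{O(n)}}$, so
$e_{j+1}\le20B^2e_j+(K/\kappa)A_0^2(2B)^5$ while $e_j\le1$. Since $e_0=0$, all
$e_j$ are less than $1/2$.
\end{proof}

A ring of circles will enforce only that a gate preserves the sum. This leaves
one degree of freedom, which we remove with additional gates. Let $\eta>0$ be a
small rational, and put
\[
b=(1+\eta+i\eta)^2,\qquad a=|b|^2.
\]
A \emph{check} of labels $y_-,y_0,y_+$ with $y_-y_+=y_0^2$ consists of gates $G_1$
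and $G_2$, with inputs $(by_-,\,b\bar by_0)$ and $(y_0,\,\bar by_+)$, and gates
$G_3$ and $G_4$, obtained from these by exchanging $b$ and~$\bar b$. The input of
$G_2$ is that of $G_1$ times $y_0/(by_-)$, and a gate inverts the ratio of its
labels. Hence, with $\omega=(1+\bar b)/(1+b)$, the outputs of $G_1$ and $G_2$
have the form $(\omega bz_0,\,\omega b^2z_-)$ and $(\omega z_+,\,\omega bz_0)$,
with a common label $z_0$. Likewise, $G_3$ and $G_4$ share an output label.

The \emph{block} of a gate $(u,av)\mapsto(vP,a\,uP)$ consists of this gate, the
\emph{auxiliary} gate $(au,v)\mapsto(a\,v\bar P,u\bar P)$, and checks of
$(u\bar P,u,uP)$ and $(v\bar P,v,vP)$. Given a real number $\delta(y)$ for each
label, the \emph{residual} of a gate $G$ is
\[
\res_G=\sum_{\text{inputs}}w\,\delta(y)-\sum_{\text{outputs}}w\,\delta(y).
\]

\begin{lemma}\label{lem:check}
{\rm(a)} In a check,
$|\sum_j\Im\res_{G_j}|=O(\eta)\max_j|\res_{G_j}|$.
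{\rm(b)} If $\delta(u)$, $\delta(v)$ and all residuals of a block have modulus at
most $E$, then $|\delta(y)|\le\eta^{-O(1)}E$ for every label of the block.
\end{lemma}

\begin{proof}
Let $m_1=\bar\omega\bar b/b$ and $m_2=\bar\omega$. In
$m_1\res_{G_1}+m_2\res_{G_2}$, the coefficients of
$\delta(z_-),\delta(z_0),\delta(z_+)$ are the real numbers $-a$, $-b-\bar b$,
$-1$. As $\bar\omega(1+\bar b)^2$ is real too,
\begin{equation}\label{eq:check}
\Im(m_1\res_{G_1}+m_2\res_{G_2})
=\frac{(a-1)\Im b}{|1+b|^2}\,\big(\delta(y_-)-2\delta(y_0)+\delta(y_+)\big).
\end{equation}
For $G_3$ and $G_4$, the multipliers $\bar m_1,\bar m_2$ give the opposite value.
All multipliers are $1+O(\eta)$, so (a) follows.

For (b), suppose first that $E=0$. By~\eqref{eq:check},
$\delta(u\bar P)=-\delta(uP)$ and $\delta(v\bar P)=-\delta(vP)$. The first two
gates then give $\delta(vP)+a\delta(uP)=0=a\delta(vP)+\delta(uP)$, so these four
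values vanish. Each gate of a check has non-parallel output weights, so $\delta$
vanishes on its outputs. This argument makes $O(1)$ divisions by numbers of
modulus $\Omega(\eta^2)$, which gives the bound for all~$E$.
\end{proof}

\section{Forcing a Square Grid}\label{sec:grid}

From now on the square has side $2m$, where $m$ is large. The \emph{grid packing}
has $m^2$ \emph{big} circles of radius $1$ in rows and columns, $(m-1)^2$
\emph{medium} circles of radius $r=\sqrt2-1$ between them, and $4(m-1)$
\emph{small} circles of radius $q=1/4$, each touching a wall and two big circles.

\begin{lemma}\label{lem:grid}
Change these radii by at most $\zeta\le1/\poly(m)$. In every packing of the
resulting circles, the centers are within $\poly(m)\zeta$ of those of the grid
packing, up to permuting circles of the same kind.
\end{lemma}

\begin{proof}
Scale the packing by $1+O(\zeta)$, shrink the circles to radii $1,r,q$, and put
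them in general position. Consider the power diagram inside the square. Each cell
is a convex polygon that contains its circle. If circles $i,j$ have center
distance $d$ and gap $e=d-r_i-r_j$, then the distance $\ell_{ij}$ from center $i$
to the line separating their cells satisfies
\begin{equation}\label{eq:side}
\ell_{ij}-r_i=\frac{e(e+2r_j)}{2d}\ \ge\ e\min\Big\{\frac12,\frac{r_j}{r_i+r_j}\Big\}.
\end{equation}
At a vertex of cell $i$, let $2x_i$ be the exterior angle, and let $\ell_i,\ell_i'$
be the distances from the center to the lines of the two sides. The $x_i$ add up
to $\pi$ around a cell, and to $\pi/2$ at an interior vertex or a wall vertex. At
a corner of the square, $x_i=\pi/4$. The perimeter of the cell is
$\sum(\ell_i+\ell_i')\tan x_i$, and its area is at least $r_i/2$ times this.

Let $\lambda$ be $0$ at an interior vertex, $d\sin2x_i$ at a wall vertex, and
$\ell_i+\ell_i'$ at a corner. These numbers add up to the perimeter of the square.
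For each vertex, define
\[
\Phi=\sum_i\Big(\frac{r_i}2(\ell_i+\ell_i')\tan x_i-c_{r_i}x_i\Big)-\beta\lambda,
\]
where the sum is over the incident cells, and
\begin{gather*}
c_1=1.1,\qquad c_r=\tfrac4\pi-1.1\approx0.173240,\qquad
c_q=\frac{\frac34-2.2\arctan\frac13}{\arctan\frac43}\approx0.045453,\\
\beta=\tfrac58-1.1\arctan\tfrac12-c_q\arctan2\approx0.064664.
\end{gather*}
In the grid packing, the area bound is tight for every cell. The constants make
$\Phi=0$ at its vertices of types $(1,1,r)$, $(1,1,q)$ and $(1,q,\text{wall})$.
At its corners, $\Phi=\Phi_0\approx0.00673$. Since the numbers of circles are the
same, our packing satisfies
\begin{equation}\label{eq:total}
\textstyle\sum\Phi\le4\Phi_0+O(m^2\zeta).
\end{equation}

We bound $\Phi$ from below. The minimum of $z^2\tan x-cx$ is
$z\varrho-c\arctan(\varrho/z)$, where $\varrho=\sqrt{c-z^2}$. For $c=c_z+s$, this
gives the following lower bounds.
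\[
\begin{array}{c|ccc}
 & z=1 & z=r & z=q\\\hline
s=0.05 & -0.0377 & -0.0180 & -0.0146\\
s=0.10 & & -0.0472 & -0.0525\\
s=0.36 & -0.1919 & -0.2669 &
\end{array}
\]

\emph{Interior vertices.} With three big circles, convexity gives
$\Phi\ge\sqrt3-1.1\pi/2>0.004$. With at most one, the first row gives
$\Phi\ge0.05\pi/2-0.0377-0.036>0.004$.

Consider type $(1,1,z)$, with $z\in\{r,q\}$. Let $x$ be the half-angle at the
third circle, and let $e_1,e_2$ be its gaps. Put $x^*=\arcsin\frac1{1+z}$ and
$\Delta=x^*-x$. By convexity and~\eqref{eq:side},
\[
\Phi\ge F(x)+\tfrac z4(e_1+e_2)\tan x,\qquad
F(x)=2\tan(\tfrac\pi4-\tfrac x2)+z^2\tan x-1.1(\tfrac\pi2-x)-c_zx.
\]
The function $F$ is convex, $F(x^*)=0$, and $F'(x^*)$ is about $0.09833$ for $z=r$
and $0.11705$ for $z=q$. This settles the case $\Delta\le0$. If $\Delta>0$, then
$F''\ge10/27$ on $[x,x^*]$. Also, the big centers are at distance at least $2$, so
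$e_1+e_2\ge2-2(1+z)\sin x\ge2\sqrt{z^2+2z}\,\Delta$. Thus $\Phi/\Delta$ is at least
\[
-0.0984+0.185\Delta+0.207\tan x\quad(z=r),\qquad
-0.11705+\tfrac5{27}\Delta+\tfrac3{32}\tan x\quad(z=q).
\]
Using $\tan x\ge x$ in the first case and $\tan x\ge1+2(x-\pi/4)$ in the second,
we get $\Phi\ge0.001|\Delta|$.

\emph{Wall vertices.} Here $\tan x_i\tan x_j=1$. By~\eqref{eq:side}, the gap $e$
is divided into two parts, each at least $e/5$. By the AM--GM inequality, it
contributes at least $(0.1-\beta)e\ge0$. Using $\sin2x\le1$, we get $\Phi>0.014$
for two equal radii by convexity, and for the pairs $(r,q)$ and $(1,r)$ by the
last two rows of the table.

For the pair $(1,q)$, let $x=\arctan\frac12+\Delta$ be the half-angle at the big
circle. Then
\[
\Phi\ge f(x)=\tan x+\tfrac1{16}\cot x-1.1x-c_q(\tfrac\pi2-x)-\tfrac54\beta\sin2x.
\]
The function $f$ is convex. At $\Delta=0$ it vanishes, with derivative about
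$-0.21404$, and it exceeds $0.08$ for $x\ge\pi/4$. In the range between, let
$e'$ be the gap from the small circle to the wall. Since the big circle is inside
the square, $e'+0.6e\ge\frac34-\frac54\cos2x\ge2\Delta$. The gaps add to $\Phi$
at least
\[
\tfrac18e'\cot x+\big(\tfrac1{10}\tan x+\tfrac1{16}\cot x-\beta\big)e\ \ge\
\tfrac18(e'+0.6e)\ \ge\ \Delta/4 .
\]
Hence $\Phi\ge0.03|\Delta|$ always, and $\Phi\ge f+\Delta/4$ whenever $x\le\pi/4$.

\emph{Corners.} At a corner, $\Phi$ is at least $\Phi_0$, $-0.0181$ or $-0.0056$,
according to whether the circle is big, medium or small. By~\eqref{eq:total},
every vertex has $\Phi\le1$. This keeps all $x_i$ away from $\pi/2$, and then
bounds all distances occurring in $\Phi$. So the four corner cells share no
vertices. We claim that, if a corner circle is not big, then the vertices of its
cell contribute more than $0.008$ in total.

This is clear for a medium circle, and for a small circle with a wall neighbor
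that is not big. Otherwise, let $X$ be the sum of the half-angles of the small
circle at interior vertices. Its two wall vertices have
$\Delta+\Delta'=X+\pi/4-2\arctan\frac12\approx X-0.1419$.
\begin{itemize}\itemsep0pt
\item If $X=0$, they contribute at least $0.214\cdot0.1418>0.03$.
\item If $X\ge0.29$, they contribute at least $0.02$, because $f+\Delta/4$ is
convex and exceeds $0.01$ at $\Delta=0.074$.
\item If $0<X<0.29$, some interior vertex has $x<0.29$ at the small circle. For
type $(1,1,q)$, we have $\Phi\ge F(0.3)>0.08$. For the other types, the entry
$-0.0146$ improves to $-0.0091$, and $\Phi\ge0.0137$.
\end{itemize}
This proves the claim.

By~\eqref{eq:total}, all corner circles are therefore big, and all other vertices
have one of the three types of the grid packing. By the estimates above and the
strict convexity of the tangent, all angles and gaps are within $O(m\sqrt\zeta)$
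of their tight values. The angle sums now show that each small circle lies
between a wall and two adjacent big circles, and that each medium circle is
surrounded by a square of four big circles. These squares meet edge to edge and
fill the region bounded by the outer big centers, so they form the grid.

The largest displacement $d_0$ of a big circle is thus at most $\poly(m)\sqrt\zeta$.
Each row and column is a chain between two walls, so $d_0=O(m(\zeta+d_0^2))$, and
$d_0=O(m\zeta)$. The other circles are held in place by their neighbors.
\end{proof}

We call the big and medium circles the \emph{frame}. A \emph{hole} is a square of
four big circles with its medium circle. Its sides are \emph{rims}, its
half-diagonals are \emph{spokes}, and its four triangles are \emph{pockets}.
Repeatedly inscribe a circle in every gap, as long as its radius is at least a
threshold $1/\poly(m)$. The inscribed circles and the small circles are
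\emph{keys}. Each key has three \emph{parents}, which are circles or walls. We
write $I(A,B,C)$ for the circle inscribed between $A,B,C$. The resulting packing
is called \emph{nominal}, and its circles are \emph{sites}. It has polynomial
size, with coordinates in $\Q(\sqrt2)$.

We will have $m=\poly(n)$. The letter $\Lambda$ stands for any bound
$2^{\poly(n)}$ that does not depend on $\eta$ or on the smaller parameters chosen
later. We write $A\lesssim B$ for $|A|\le\Lambda B$.

\begin{corollary}\label{cor:sites}
If the nominal radii are changed by at most $\zeta\le1/\Lambda$, then every
packing matches the circles with sites of the same nominal radius, at distances
$\lesssim\zeta$.
\end{corollary}

\begin{proof}
After Lemma~\ref{lem:grid}, consider the remaining keys by decreasing radius. A
key of the current radius fits only in a gap with that inradius, and only one fits
in each. The three contact normals of an inscribed circle positively span the
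plane, so the displacement of the key is $\lesssim$ the errors of its parents
plus $\zeta$. There are polynomially many steps.
\end{proof}

\section{Jamming a Pocket with Rational Circles}\label{sec:rational}

A circle is \emph{rational} if its center and radius are rational.

\begin{lemma}\label{lem:rational}
Let $Z,Z'$ be rational circles with disjoint interiors.
{\rm(a)} Rational circles are dense among the circles $Y$ that touch both.
{\rm(b)} If a rational circle $C$ touches $Z$ and $Z'$, we may also require that
$I(C,Z,Y)$ and $I(C,Z',Y)$ be rational.
\end{lemma}

\begin{proof}
For (a), choose a rational point of contact on $Z$. Tangency to $Z'$ is then a
linear equation in the radius. For (b), a rational inversion and similarity turn
$C$ and $Z$ into the half-planes $y\le0$ and $y\ge1$, and $Z'$ into a circle with
center $(0,c)$. If $Y$ has radius $d$ and center $(x,1-d)$, then
$x^2=2c+2d-1$. The circle $I(C,Z,Y)$ has center $(x\pm\sqrt{2d},1/2)$. So we take
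$2d=z^2$, using the dense set of rational points on $x^2-z^2=2c-1$. The number $d$
is a M\"obius invariant of the pair $(C,Y)$, so $I(C,Z',Y)$ is rational by
symmetry.
\end{proof}

Suppose that each nominal circle $X$ has a velocity $\dot p_X$, and that its
radius changes at rate $\rho_X$. The \emph{gap rate} of a tangent pair, with unit
normal $\mathbf n$ from $X$ to $Y$, is
\[
g_{XY}=\langle\mathbf n,\dot p_Y-\dot p_X\rangle-\rho_X-\rho_Y,
\]
and similarly for walls. A \emph{stress} assigns repulsive forces to some
tangencies. If they balance at a circle, its velocity cancels from the
force-weighted sum of the gap rates. For example, a key and its parents give the
\emph{Soddy relation}: the rate of its radius is a positive combination of the
radius rates and mutual gap rates of its parents, minus a positive combination of
its own three gap rates. In the rest of this section, all $\rho_X$ are zero.

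In a pocket with big circles $B,B'$ and medium circle $S$, let
\[
T=I(B,B',S),\qquad U=I(B,S,T),\qquad U'=I(B',S,T).
\]
Let $U$ and $U'$ press symmetrically on their parents. Together they push $T$ away
from $S$, which is balanced by $B$ and $B'$. We call this the \emph{basic stress}.
It does not use the pair $TS$.

Suppose that $B,B',S$ are rational and nearly nominal, and that $S$ touches $B$
and $B'$. By Lemma~\ref{lem:rational}(b), we can choose rational $T,U,U'$ with all
contacts of the basic stress exact, and a small gap between $T$ and $S$. We call
these three keys a \emph{brace}.

\begin{lemma}\label{lem:brace}
In any nearby packing of these six circles, the angle $BSB'$ is at least its
original value minus a constant times the sum of the two spoke gaps. Conversely,
if the spoke gaps are zero and the angle increases slightly, the brace fits with
room to spare.
\end{lemma}

\begin{proof}
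The basic stress bounds the eight gap rates of the keys, and hence their relative
velocities, by a constant times those of $B,B',S$. If the spokes stay tight and
$T$ touches $B$ and $B'$, then $g_{TS}$ is a positive multiple of $g_{BB'}$. By the
Soddy relation, so is the room left for $U$ and $U'$. Thus $g_{BB'}$ has a positive
coefficient in the inequality given by the stress. This proves both statements to
first order, and the higher-order terms are absorbed by the first bound.
\end{proof}

The next lemma needs no tangency among $B,B',S$.

\begin{lemma}\label{lem:pocket}
Let $k$ be large. A pocket has a set of \emph{active} keys, of radii at least
$k^{-O(1)}$, and a set of tangencies, called \emph{contacts}, with the following
properties.
\begin{enumerate}\itemsep0pt
\item[\rm(a)] The parents of an active key are active or in the frame. The active
keys are $T,U,U'$, and some keys in the gaps $(B,B',T)$, $(B,S,U)$ and $(B',S,U')$.
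\item[\rm(b)] Let $B,B',S$ be disjoint, rational and nearly nominal. Let $T$ touch
$B,B'$ and have a small positive gap to $S$, and let the other keys be inscribed.
In polynomial time, we can approximate the active keys to any given precision by
non-overlapping rational circles for which every contact is an exact tangency.
\item[\rm(c)] Suppose that $B,B',S$ have relative velocities at most $\Gamma$, and
that all contacts have $g\ge-E$. Then the active keys have relative velocities
$\lesssim\Gamma+E$, and the rim and both spokes have
$g\ge-O(\Gamma/k)-\Lambda E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A,A',C$ bound a gap. A \emph{probe} of length $k$ from $A'$ toward the cusp
$AC$ consists of the circles $Z_j=I(A,C,Z_{j-1})$ for $0\le j\le k+1$, where
$Z_{-1}=A'$, and of
\[
W=I(C,Z_k,Z_{k+1}),\quad Y=I(C,W,Z_{k+1}),\quad X=I(C,W,Y),\quad X'=I(C,Z_{k+1},Y).
\]
The contacts join $Z_j$ to $A$ and $Z_{j-1}$ for $j\le k$; $Z_{k+1}$ to $A$ and
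$C$; $W$ to $C$ and $Z_k$; $Y$ to $W$ and $Z_{k+1}$; and $X,X'$ to all their
parents. Lemma~\ref{lem:rational} realizes these circles in order, leaving a tiny
gap to each omitted parent. The bit size grows only additively along the chain.
Indeed, after mapping $A$ to a half-plane, consecutive radii satisfy
$4r_jr_{j+1}=(x_j-x_{j+1})^2$, where the $x_j$ are the chosen points of contact.

Suppose that $A$ is larger than $C$. We find a positive stress that balances at
every circle of the probe. As $k\to\infty$, after scaling, $C$ becomes the lower
half-plane, and $Z_k,Z_{k+1}$ have centers $(-1,1),(1,1)$. The centers of
$W,X,Y,X'$ tend to $(0,\frac14)$, $(\frac15,\frac1{25})$, $(\frac13,\frac19)$,
$(\frac12,\frac1{16})$. Let $X',X,W,Z_{k+1}$ push $Y$ with forces
\[
(-72,21),\qquad(15,8),\qquad(60,-25),\qquad(-3,-4).
\]
The circles $X,X'$ are balanced by their parents. Then $X$ and $Y$ push $W$ with
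total force $(-75,40.75)$, which is balanced by $(75,-56.25)$ from $Z_k$ and
$(0,15.5)$ from $C$. Given the forces of $X,X'$ on $Y$, all the others solve
nonsingular $2\times2$ systems, so they stay positive for large $k$.

The circle $Z_{k+1}$ is pushed into a wedge of angle $\Theta(1/k)$ with a force of
about $75$. It therefore presses on $A$ and $C$ with forces $\Theta(k)$. The circle
$Z_k$ is balanced by $A$ and $Z_{k-1}$. The centers of the $Z_j$ lie on a branch
of a hyperbola that bends around $C$. So the push of $Z_{j+1}$ on $Z_j$ is balanced
by positive forces from $Z_{j-1}$ and $A$. At each step, the force along the chain
changes by a factor $1+O(\text{turning angle})$.

Now take probes of length $k$ from $B'$ toward $BS$, and from $B$ toward $B'S$.
Both start at $T$. For the first one, the force along the chain is $\Theta(1)$. Its
loads on $B,B',S$ are in equilibrium and pass through the centers, so they equal
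those of three forces along the sides of the pocket. The force on $BS$ is
$\Theta(k)$, and the other two are $O(1)$. The second probe does the same for $B'S$.

For the rim, take a probe of length $k^2$ from $S$ toward $BB'$, with $A=B$, and
omit the contact $TS$. Its chain is straight and pushes $T$ toward $S$. Adding a
constant multiple of the first two stresses keeps the forces on $TB$ and $TB'$
positive. The resulting load is $\Theta(k^2)$ on the rim and $O(k)$ on the spokes.
Finally, for $1\le j<k^2$, put a probe from $Z_{j+1}$ toward the cusp $B'Z_j$ of
this chain. These probes push the $Z_j$ against $B$. Adding small multiples of
their stresses gives a stress that is positive on every contact.

The first three stresses give the last assertion of (c). The fourth shows that all
contacts have $g\lesssim\Gamma+E$. Each key has two non-parallel contacts with
earlier circles, which bounds its velocity.
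\end{proof}

\section{The Reduction}\label{sec:reduction}

\subsection{Drawing the circuit}

In a large square centered at the origin, with integer corners, draw all
\emph{diagonal lines} $x\pm y\in\frac12+\Z$. Draw also the \emph{axis lines}
$x=20j$ and $y=20j$, for $|j|\le J$. Assign a big circle to each cell that has an
integer point in its closure, and a medium circle to each other cell. Join two
circles if their cells share a segment.

The resulting graph $\mathcal T$ is a subgraph of the contact graph of a frame,
and this defines $m$. Each axis line doubles a row or column of big circles. The
holes between the two copies are \emph{inserted}, and their medium circles are not
in $\mathcal T$. The other holes are \emph{ordinary}. Each edge of $\mathcal T$ is
perpendicular to its segment, and each crossing of lines is a face. Two diagonal
lines give a rhombus, two axis lines give a square, and three lines give a
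hexagon. Up to a rigid motion, a hexagon has big centers $(\pm1,\pm1)$ and medium
centers $(\pm2,0)$. It consists of an inserted hole and two pockets, its
\emph{roofs}.

We draw wires along these lines, high above the origin and in the strip
$|x|\le20J$. Wires run downward. They begin and end at points $(20x,20y+\frac12)$,
which we describe by the integer column $x$ and level $y$. A vertical wire can
\emph{split} into two diagonal wires, and two diagonal wires can \emph{merge} into
a vertical one. In both cases, the three wires have the same weight and label. A
\emph{register} is a set of vertical wires, all with the same weight and label, in
columns $jN+c$ for consecutive $j$. We use the following operations.

\begin{description}\itemsep2pt
\item[Start.] Begin a register with label $1$.
\item[Move.] Split wire $j$ at level $y_0-j(2s-N)$, where $0<s<N$. The right branch
of wire $j$ meets the left branch of wire $j+1$ in column $jN+c+s$. Merge them
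there. The two outermost branches \emph{escape}.
\item[Gate.] Split the register whose weight has larger modulus, so that these
meeting points lie on the wires of the other register. At each meeting point, apply
the gate: the diagonal wires continue with one output and the vertical wire with the
other, each keeping its modulus. Merge the diagonal wires at their next meeting,
in column $jN+c+2s$. The outermost ones escape.
\item[Input.] This is drawn like a gate with no incoming wires. The diagonal and
vertical outputs have the same weight, and labels $e^{it_j}$ and $e^{-it_j}$.
\item[Compare.] Split one wire from each of two registers, so that two branches
cross in an unused column. All four branches escape.
\item[Discard.] Split a wire and let both branches escape.
\end{description}

Each gate or input has at least five vertices, and is followed by a move of both
output registers. An operation begins only when all earlier escaping wires have
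left the strip. We take $N$ much larger than the number of registers. Preliminary
moves then ensure that new vertical wires begin in unused columns.

Run the circuit of Lemma~\ref{lem:circuit} twelve times, multiplying all weights by
the elements of $\{1,b,\bar b\}\cdot\{a^{-2},a^{-1},1,a\}$. Every label is then
available with all weights in $\{1,b,\bar b\}\cdot\{a^{-1},1,a\}$. For each gate,
run its auxiliary gate with weights multiplied by $b$, $\bar b$, $b/a$ and
$\bar b/a$. This provides the weights needed by the two checks. Run the gates of a
check in the order $1,2,3,4,4,3,2,1$, with five vertices each and equally spaced
middle levels. Thus \emph{the sum of the heights of the vertices is the same for
the four gates of a check}. The auxiliary operations use a constant number of
wires taken from the ends of the registers. So polynomially many wires per register
suffice.

Labels are regarded as formal names. We compare all registers that have the same
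label, with the requirement that their angles be equal. By comparisons with label
$1$, we also require
\begin{equation}\label{eq:tests}
-\varepsilon\le t_i\le\varepsilon\quad(0\le i\le n),\qquad t_0\ge0,\qquad
\theta_j\ge0\quad(1\le j\le l).
\end{equation}
Then we discard all remaining wires, one at a time.

Finally, we extend the escaping wires to the lines $x=\pm y$, which they meet at
right angles, and reflect the drawing in these lines. The four copies form the
\emph{diagram}. We place it far from the boundary and from all crossings of two
axis lines. Its size is polynomial, and it does not depend on $\eta$.

An edge $e$ of $\mathcal T$ is \emph{live} if its segment is on a wire. It then has
a weight $w_e$ and a label~$y_e$. A pocket of an ordinary hole is \emph{solid} if
neither of its spokes is live. A pocket of an inserted hole is solid if the face
containing it has no live edge. The sides of solid pockets are \emph{solid edges}.
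Every edge of $\mathcal T$ is live or solid.

\subsection{Choosing the radii}

Choose a rational $h$ with $|h-1|\le\eta^2$ and $1+h^2$ a rational square. Let
$\hat e$ be the nominal vector of an oriented edge $e$, with its vertical
coordinate multiplied by $h$. For a large constant $M$, put
\[
v_e=(1-M\eta)\,w_e\,\hat e\qquad\text{for live }e.
\]
In the intended packing, the ends of $e$ touch, and their centers differ by
$y_ev_e$. Each weight is a rational function of $\eta$ of the form $1+O(\eta)$, and
its modulus is a power of the rational number $|b|$. So $v_e$ and $|v_e|$ are
rational.

A \emph{class} is a connected component of the frame under the live edges. It is a
path with at most four circles, or the hexagon of a gate. Around such a hexagon,
the vectors $v_e$ close up, and opposite edges have equal lengths. So every class
can be realized with rational circles, edge vectors $v_e$, and exact tangencies.
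Its free parameters are a translation and one number that is alternately added to
and subtracted from the radii. For a circle on a wall, we keep the wall contact,
which removes the normal translation. We first choose the parameters to first
order in~$\eta$.

\begin{lemma}\label{lem:target}
The rates $(\dot p_X,\rho_X)$ of the frame can be chosen so that every live edge
changes at rate $dv_e/d\eta$ and has $g=0$, every wall contact has $g=0$, and all
other rims and spokes have $g>0$. Moreover, among big circles, $\rho$ is larger at
the corners than along the walls, and larger along the walls than in the interior.
\end{lemma}

\begin{proof}
Give the corner circles $\rho=-1$, and the other big circles on the walls
$\rho=-2$. Give all other singleton classes $\rho=-10M$ and velocity zero. Shrink
each remaining class at rate $M$ about the mean $c$ of the midpoints of its live
edges. The weights require only corrections of size $O(1)$, independent of $M$.

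An edge at a singleton has $g>0$. An edge with direction $\mathbf n$ between two
other classes has $g=M\langle\mathbf n,c'-c\rangle+O(1)$, and the inner product is
positive. Indeed, for two single live edges on a wire, $c'-c$ follows the wire and
makes an angle of at most $45^\circ$ with $\mathbf n$. On a hexagon, the means are,
up to symmetry, $(0,0)$ at a gate, $(0,-\frac23)$ at an input,
$\pm(\frac34,\frac34)$ or $\pm(\frac32,0)$ at a crossing, and $(0,1)$,
$(\pm\frac32,-\frac12)$ at a split or merge. The adjacent classes have means among
$(0,\pm3)$ and $(\pm\frac52,\pm\frac32)$. The inequality holds in each case.

The only non-live edge within a class is the rim of a roof with two live spokes.
At a crossing, the radius parameter of the class opens this rim. At a gate with
diagonal weight $w$ and vertical weight $w'$, the gap rates of the two rims add up
to $4\frac{d}{d\eta}(|w|-|w'|)>0$. The radius parameter divides this sum equally.
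\end{proof}

In each pocket, let $T$ keep touching $B$ and $B'$, and decrease $\rho_T$ below
the rate of the inscribed circle by a parameter $\tau>0$ private to that pocket.
Let every other key remain inscribed. All rates are affine forms in the
parameters, with coefficients of polynomial size in $\Q(\sqrt2)$. We perturb the
$j$-th parameter by $2^{-j\,\poly(n)}$, so that the forms compared in
Section~\ref{sec:place} have equal values only if they are identical. The resulting
rates are the \emph{target}.

We choose the parameters in the order
\[
k=\poly(m),\qquad\eta=1/\Lambda,\qquad\sigma=\eta^{\poly(n)},\qquad
\tan(\varepsilon/2)=\sigma^3,
\]
each sufficiently extreme with respect to the earlier ones. The threshold for keys
is small enough for Lemma~\ref{lem:pocket}. Fix a rational frame whose classes and
wall contacts are exact, and which equals the nominal frame plus $\eta$ times the
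target, up to $\Lambda\eta^2$. Add each $T$ in the same way, touching $B$ and $B'$,
and inscribe the other keys. This is the \emph{ideal} configuration. Its keys need
not be rational.

\subsection{Moving the frame}

Multiply the horizontal coordinates of the diagram by $h$. If the segment of an
edge $e$ runs from $p$ to $p'$, orient $e$ so that
$\lambda_e\hat e=2i(p'-p)$, where $\lambda_e\in\{\frac12,1\}$. For an antisymmetric
function $F$ on the edges, let $\partial F(p)$ be its sum over the segments
directed into $p$. Then $F$ is the difference of a function on the circles of
$\mathcal T$ exactly when $\partial F=0$ at all interior crossings.

At a vertex $p$ of a gate or input, let $f_p$ be $\hat e$ for the axis edge,
directed as time runs. The two diagonal edges entering $p$ add up to $f_p$, and so
do the two leaving it. Note that $f_{-p}=-f_p$.

Given small input angles $t$, let $F(e)=(y_e-1)v_e$ on live edges, and $F(e)=0$
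elsewhere. Since gates preserve sums, $\partial F$ vanishes except at inputs. At a
vertex of input $i$ with weight $w$, it equals $-2(1-M\eta)w(\cos t_i-1)f_p$. Join
each such $p$ to $-p$ by a path of non-live segments away from the boundary. Using
these paths, we get a rational function $H_i$ on the non-live edges with
\[
\partial H_i(p)=2(1-M\eta)\,wf_p\ \text{ at the vertices of input $i$},\qquad
\partial H_i=0\ \text{ elsewhere}.
\]
Let $\mathcal X(t)$ be the ideal frame with its edge vectors increased by
$F+\sum_i(\cos t_i-1)H_i$. The circles on the walls stay in place, and each
inserted medium circle moves with one of its neighbors. This extends $H_i$ to all
solid edges. In $\mathcal X(t)$, each live edge is a tangency with vector $y_ev_e$,
and the sides of the solid pockets depend only on the numbers $\cos t_i$.

The instance consists of the following circles, scaled by $1/(2m)$.
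\begin{enumerate}\itemsep2pt
\item The frame.
\item In each solid pocket, the active keys of Lemma~\ref{lem:pocket}, built for
the rational shape that the pocket has when all $\cos t_i=\cos\varepsilon$.
\item Braces for the comparisons. Where wires with labels $y,y'$ cross, the angle
of a roof is a constant $\pm\arg(y/y')$. The sign is opposite in the adjacent mirror
copy. For each required inequality, we put a brace in a copy with the appropriate
sign, built for the case of equality. An equation uses two braces. These keys are
also called active.
\item All other keys, with radii smaller than the ideal ones by $\sigma$, rounded
to within $\sigma^2$.
\end{enumerate}
The active keys are chosen within $\Lambda\sigma^2$ of the ideal ones. The whole
construction takes polynomial time. In particular, it never evaluates the circuit.

\begin{lemma}\label{lem:complete}
If the sign problem is feasible, the circles have a packing with rational centers.
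\end{lemma}

\begin{proof}
Take $t=\varepsilon(1,x_1,\dots,x_n)$ for a solution $x$, and place the frame at
$\mathcal X(t)$. All labels are rational points. Each solid pocket is a translate
of the one for which its keys were built. The braces fit by
Lemmas~\ref{lem:circuit} and~\ref{lem:brace}. All these circles are within
$\Lambda\sigma^2$ of their ideal positions. So the non-live frame edges keep
positive gaps, and the remaining keys fit at rational points close to their ideal
centers.
\end{proof}

\section{Analysis}\label{sec:analysis}

Fix an arbitrary packing of the instance. We first show that the circles are close
to their intended places, and then that the frame is exactly some $\mathcal X(t)$.

\subsection{Identifying the circles}\label{sec:place}

The \emph{working} circles are the active keys and all frame circles except the
inserted medium circles in faces with a live edge.

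\begin{lemma}\label{lem:place}
Up to a symmetry of the square and exchanges of congruent circles, every working
circle is at distance $\lesssim\sigma$ from its ideal position.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:sites}, the circles are assigned to sites, at distances
$\lesssim\eta$. Give each site the target rate $\rho$ of its occupant. The
displacements divided by $\eta$ satisfy the linear inequalities $g\ge0$ up to
$\Lambda\eta$. This system has polynomial size and $\eta$ is small, so it has an
exact solution. We fix one.

\emph{Step 1: some tangencies are tight.} In each pocket, let
\[
Q=I(B,B',T),\quad R=I(B,T,Q),\quad R'=I(B',T,Q),\quad V=I(B,T,U),\quad V'=I(B',T,U').
\]
Together with $T,U,U'$, they form the \emph{cluster} of the pocket. The curvatures
of $T,Q,U,R,V$ are about $9.24$, $20.07$, $24.31$, $59.63$, $66.70$. By Descartes'
formula, the other keys with curvature below $67$ have curvature $34.90$, $46.21$
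or $53.73$ in the holes, an integer along the walls, and $5.83$, $11.66$, $19.49$,
$29.31$, $33.97$, $36.97$, $41.14$, $54.97$, $61.28$ or $64.28$ in the corners. So
each cluster site is occupied by a cluster key of the same kind.

Put the basic stress in every pocket, and add small symmetric stresses for
$Q,R,R',V,V'$. By symmetry, the forces balance at medium circles. A hole pushes
each of its corners with force $(\pm F,\pm F)$, through contacts of total force
$P>F$. These pushes balance at interior big circles, and the walls balance the
rest. The total force $\pi_X$ at a big site is $4P$ in the interior, $2P+2F$ along a
wall, and $P+2F$ at a corner. At other sites, it depends only on the nominal
radius.

The force-weighted sum of the gap rates is $-\sum\pi_X\rho_X$. It is zero for the
target. By the last assertion of Lemma~\ref{lem:target}, no other assignment makes
it larger. Hence $g=0$ at all wall contacts of big circles, and between each cluster
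key and its parents, except for $TS$.

\emph{Step 2: clusters stay together.} In each pocket, the Soddy relation now makes
$\rho_R$ a fixed positive combination of $\rho_B,\rho_T,\rho_Q$, and $\rho_V$ one of
$\rho_B,\rho_T,\rho_U$. The same holds on the primed side. The target rate of a
cluster key involves the parameter $\tau$ of its own pocket and of no other. The
coefficient is nonzero: it is negative for $T,Q,R$, about $0.605$ for $U$, and
about $0.082$ for $V$. The parameters must cancel in each relation, so its three
keys come from one pocket. Thus each pocket holds a complete cluster.

The relations for $R,R'$ show that the two big circles next to a cluster have the
same two rates as in its original pocket. If these rates differ, the relations for
$V,V'$ show that the key of kind $U$ next to each of them has the right rate.

\emph{Step 3: big circles.} Two big circles have the same rate only if they belong
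to a roof with two live spokes whose weights have equal moduli. They are then
congruent, and we call them \emph{twins}. By Step~2, adjacent big circles that are
not twins of any circle remain adjacent. Twins occur in isolated blocks of size at
most $2\times2$, so the other big circles form an edge-connected union of grid
squares that includes the boundary. Their placement is therefore a symmetry of the
square, which we undo. Each twin site is then identified by a neighbor that is not
a twin.

\emph{Step 4: clusters and medium circles.} Given the rates of $B,B'$ and of the
cluster, the Soddy relation for $Q$ determines $g_{BB'}$. Those for $T,U,U'$ have
the form
\[
g_{TS}-\alpha(g_{BS}+g_{B'S})=\cdots,\qquad g_{BS}+\alpha'g_{TS}=\cdots,\qquad
g_{B'S}+\alpha'g_{TS}=\cdots,
\]
where $\alpha,\alpha'>0$, and the only unknown on the right is $\rho_S$. So the
cluster determines the \emph{signature} $g_{BS}+\kappa\rho_S$ of each spoke, for an
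absolute constant $\kappa$. Adjacent clusters in a hole must agree on their common
spoke.

The target signature of a non-live spoke depends on the relative translation of
two classes, in the direction of the spoke. That of a live spoke depends on no
translation, and a big circle has at most one live spoke. Hence distinct spokes at a
big circle have distinct signatures. A spoke of an inserted hole has a signature
shared by no other spoke, since its medium circle is a singleton class.

A rim of an ordinary hole is identified by the rates of its ends. So each cluster
in such a hole comes from that hole or from across the same rim. Agreement of
signatures rules out the second case. The remaining clusters belong to inserted
holes. By their signatures, they assemble into complete holes, which are identified
by their big circles. The only possible reversals exchange twins. One may reverse a
symmetric roof, or the whole content of the inserted hole of a gate. Both are exact
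symmetries of the surrounding ideal class, so we may disregard them.

Now all $g_{BB'}$ have their target values. So do the velocities of the big
circles, by summing along rows and columns. The same follows for $T$ and $U,U'$,
and then for the velocity and rate of $S$. Medium circles have distinct rates, so
each is at its own site.

\emph{Step 5: the other keys.} Consider them by decreasing nominal radius. If the
parents of a site have their target rates and velocities, the rate of its occupant
is at most the target rate. The sums over all sites of one radius are equal, so
equality holds at each, and the velocity is the target one.

It remains to see that an active key is identified by its rate. By
Lemma~\ref{lem:pocket}(a) and the Soddy relation, this rate involves the $\tau$ of
its pocket. So the occupant comes from the same pocket. The three circles of a
solid pocket lie in different classes. Hence the parameters realize every
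infinitesimal M\"obius motion of this pocket, up to a rigid motion. Under the vector
field $z\mapsto\alpha z^2$, a circle with center $c$ and radius $\varrho$ grows at
rate $2\varrho\Re(\alpha c)$. This separates any two keys of equal radius in the
pocket. Finally, in any pocket, $\rho_U-\rho_{U'}$ is a positive combination of
$g_{BS}-g_{B'S}$ and $\rho_B-\rho_{B'}$. It vanishes only in a symmetric roof, where
we may take $U$ and $U'$ congruent.

\emph{Step 6: distances.} Let $d$ be the largest displacement, from the ideal
configuration, of a frame circle or a key $T,U,U',Q$. The radii differ from the
ideal ones by $\lesssim\sigma$. So the displacements satisfy
$g\ge-\Lambda(\sigma+\eta d)$, with all $\rho=0$, on the tangencies of Step~1 among
these circles. The corresponding homogeneous system has only the zero solution, by
the arguments of Steps~1 and~4. Thus $d\lesssim\sigma+\eta d$, and
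$d\lesssim\sigma$. The other active keys follow as in Corollary~\ref{cor:sites}.
\end{proof}

\subsection{Showing that the contacts are exact}

For each input $i$, choose one live edge $e$ with label $e^{it_i}$. Define $t_i$ as
the angle from $v_e$ to the actual vector of this edge. Then $t_i\lesssim\sigma$,
and all labels satisfy $y-1\lesssim\sigma$. Let $\xi$ be the displacement of the
working frame circles from $\mathcal X(t)$, and put
\[
D_i=\cos t_i-\cos\varepsilon,\qquad\nu=\max\{|\xi_X|,|D_i|\},\qquad E=\sigma\nu .
\]

\begin{lemma}\label{lem:exact}
We have $\nu=0$.
\end{lemma}

Let $d\xi(e)$ be the difference of $\xi$ along $e$. Put
$\Delta_e=d\xi(e)+\sum_iD_iH_i(e)$. On a live edge, this is the deviation from
$y_ev_e$. On a solid edge, it is the deviation from the shape for which the keys
were built. Setting $v_e=\hat e$ on solid edges, write
\[
\Delta_e=(g_e+i\delta_e)\,v_e\qquad(g_e,\delta_e\in\mathbb R).
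\]
At a wall contact of a big circle, let $g$ be the gap. Let $\Gamma$ be the maximum
of $|\Delta_e|$ over solid edges, of $|g|$ over live edges and wall contacts, and of
all $|D_i|$. We will show that $\Gamma\lesssim E$. Let
\[
\vartheta=O(\Gamma/k)+\Lambda(\eta\Gamma+E).
\]

\begin{claim}\label{cl:lower}
All $g_e$ and all $D_i$ are at least $-\vartheta$.
\end{claim}

\begin{proof}
On a live edge, $|y_ev_e+\Delta_e|\ge|v_e|$ gives $g_e\ge-\Lambda E$. In a solid
pocket, let $d$ be the largest relative displacement of its circles from their
designed positions. The contact normals are within $\Lambda\eta$ of the nominal
ones, so the contacts have nominal gap rates at least $-\Lambda\eta d$.
Lemma~\ref{lem:pocket}(c) gives $d\lesssim\Gamma$, and then the bound on the three
sides. Lemma~\ref{lem:brace} gives $|t_i|\le\varepsilon+\Lambda\nu$. Since
$t_i\lesssim\sigma$, this implies $D_i\ge-\Lambda E$.
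\end{proof}

We regard an input as a gate with no incoming wires, so it too has a residual.

\begin{claim}\label{cl:labels}
There are real numbers $\delta(y)$, with $\delta(1)=0$, such that
$\delta_e-\delta(y_e)\lesssim\Gamma+E$ on all live edges, and all residuals are
$\lesssim\Gamma+E$.
\end{claim}

\begin{proof}
Summing $\Delta$ around a face gives $\sum\pm\delta_ev_e=O(\Gamma)$, where the sum
is over its live edges. So, up to $O(\Gamma)$, the value $\delta_e$ is zero at a
start, passes along a wire and through a crossing, and is the same on the three
wires of a split or merge. A move therefore connects all wires of a register, and
its escaping wires connect the four copies. Different registers with the same label
are connected by two opposite braces, up to $\Lambda(\Gamma+E)$, by
Lemma~\ref{lem:brace}.

This covers all live edges except the two outermost diagonal outputs of each gate.
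The equation at a middle vertex of the gate bounds its residual. The equations at
the first and last vertices then cover these two wires.
\end{proof}

The next claim is the conservation law.

\begin{claim}\label{cl:upper}
All $D_i$, all wall gaps, and all $g_e$ with $e\in\mathcal T$ have modulus at most
$\poly(m)\vartheta$.
\end{claim}

\begin{proof}
For an edge function $F$, let
$\mathcal W(F)=\sum_{e\in\mathcal T}\lambda_e\langle\hat e,F(e)\rangle$. Recall that
$\lambda_e\hat e=2i(p'-p)$. Since the boundary of each cell closes up,
$\mathcal W(d\xi)$ is minus a positive combination of the wall gaps. If $F$ vanishes
near the boundary, then summing by parts gives
$\mathcal W(F)=\sum_p\langle2ip,\partial F(p)\rangle$.

A vertex $p=hx+iy$ of the top copy has $f_p=2$. Its mirror image $hy+ix$ has
$f_p=-2ih$. So $\overline{2ip}\,f_p$ adds up to the real number $-8(1+h^2)y$ over
the four copies. Suppose that $\partial F(p)=z_Gf_p$ at the vertices of each gate or
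input $G$, and that $\partial F=0$ elsewhere. Then
\begin{equation}\label{eq:parts}
\mathcal W(F)=-\sum_GS_G\Re z_G,
\end{equation}
where $S_G>0$ is $8(1+h^2)$ times the sum of the heights of the vertices of $G$ in
the top copy. In particular, $\mathcal W(H_i)<0$.

Now take $F(e)=i\delta(y_e)v_e$ on live edges, and zero elsewhere. Then
$z_G=i(1-M\eta)\res_G$, so $\mathcal W(F)=(1-M\eta)\sum_GS_G\Im\res_G$. For a gate
outside the checks, and for an input, all weights are real multiples of one number
$1+O(\eta)$. Thus $\Im\res_G=O(\eta)|\res_G|$. The four gates of a check have the
same total $S_G$, so Lemma~\ref{lem:check}(a) applies to them. By
Claim~\ref{cl:labels}, $\mathcal W(F)\lesssim\eta(\Gamma+E)$.

In $\mathcal W(\Delta)$, the coefficient of $\delta_e$ is zero on a solid edge, and
is $\lambda_e\langle\hat e,iv_e\rangle=O(\eta)$ on a live edge. So replacing
$\delta_e$ by $\delta(y_e)$ changes it by $\lesssim\eta(\Gamma+E)$. From
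$\mathcal W(\Delta)=\mathcal W(d\xi)+\sum_iD_i\mathcal W(H_i)$, we get
\[
\sum_{e\in\mathcal T}\lambda_e\langle\hat e,v_e\rangle\,g_e-\mathcal W(d\xi)
-\sum_i\mathcal W(H_i)D_i\ \lesssim\ \eta(\Gamma+E).
\]
The left side is a combination of the quantities in the claim, with coefficients
between $1/\poly(m)$ and $\poly(m)$. Each quantity is at least $-\vartheta$ by
Claim~\ref{cl:lower}, and the result follows.
\end{proof}

\begin{claim}\label{cl:solid}
Every solid edge has $|\Delta_e|\le\poly(m)\vartheta$.
\end{claim}

\begin{proof}
In this proof, equalities hold up to $\poly(m)\vartheta$. Errors only add up along
paths. In any hole with four solid pockets,
\begin{equation}\label{eq:wheel}
\sum_{\text{rims}}\langle\hat e,\Delta_e\rangle
=2\sum_{\text{spokes}}\langle\hat e,\Delta_e\rangle .
\end{equation}
By Claim~\ref{cl:lower}, if $g=0$ on all spokes or on all rims, then $g=0$ on all
eight edges, and they have the same $\delta$. By Claim~\ref{cl:upper}, this applies
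to every \emph{intact} hole, that is, every ordinary hole without live spokes.

Opposite sides of a rhombus have the same $\delta$. So $\delta$ is constant along
each diagonal line inside a region bounded by axis lines. Each such piece of line
that is not live contains a spoke of an intact hole. The holes that are not intact
lie along widely spaced wires, and each wire is crossed by non-live pieces. Hence all
non-live spokes of $\mathcal T$ in a region have the same $\delta$.

Two adjacent regions share a hexagon far from all wires. The four rims of its hole
have $g=0$, so~\eqref{eq:wheel} shows that both regions, and the axis edges of this
hexagon, have the same $\delta$. The value passes along an axis line through every
hexagon that lies on at most one wire. Thus it reaches all non-live axis edges. The
contacts along a wall show that the common value is zero. So $\Delta=0$ on all
non-live edges of $\mathcal T$, hence on the solid rims, and hence,
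by~\eqref{eq:wheel}, on the solid spokes of inserted holes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
By Claims~\ref{cl:upper} and~\ref{cl:solid},
$\Gamma\le\poly(m)\big(\Gamma/k+\Lambda(\eta\Gamma+E)\big)$. The polynomial does not
depend on $k$. So the choice of $k$, and then of $\eta$, gives $\Gamma\lesssim E$.

By Claim~\ref{cl:labels}, all residuals are now $\lesssim E$. The definition of
$t_i$ gives $\delta(e^{it_i})\lesssim E$, and the residual of the input gives the
same for $e^{-it_i}$. Applying Lemma~\ref{lem:check}(b) to the blocks in order, we
get $\delta(y)\lesssim\eta^{-\poly(n)}E$ for every label. The same bound follows for
all $\Delta_e$ and, starting from a corner, for $\xi$. Therefore
$\nu\lesssim\eta^{-\poly(n)}\sigma\nu$. By the choice of $\sigma$, this forces
$\nu=0$.
\end{proof}

\subsection{Obtaining the hardness result}

\begin{theorem}\label{thm:main}
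Deciding whether circles with given rational radii can be packed into the unit
square is $\NP^{\Pos}$-hard under polynomial-time many-one reductions.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:complete} gives one direction. Conversely, by
Lemmas~\ref{lem:place} and~\ref{lem:exact}, any packing has its working frame at
$\mathcal X(t)$ with all $t_i=\pm\varepsilon$. By Lemma~\ref{lem:brace}, the
requirements~\eqref{eq:tests} hold. So $t_0=\varepsilon$, and
Lemma~\ref{lem:circuit} shows that $x_i=t_i/\varepsilon$ makes all outputs positive.
\end{proof}

The sum of square roots problem, which compares $\sum\sqrt{a_i}$ with an integer,
lies in $\mathrm P^{\Pos}$~\cite{ABKM}. This gives the first consequence.

\begin{corollary}
If circle packing is in NP, then $\NP^{\Pos}=\NP$. In that case, PosSLP and the sum
of square roots problem are in $\NP\cap\mathrm{coNP}$.
\end{corollary}

\begin{corollary}\label{cor:bits}
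For every large $n$, there are two instances of size $\poly(n)$ with the following
properties.
\begin{enumerate}\itemsep0pt
\item[\rm(a)] The first has a packing with rational centers, but every such packing
has a coordinate with $\Omega(2^n)$ bits.
\item[\rm(b)] The second does not fit in the unit square, but it fits in a bin of
size $1\times(1+\gamma)$ with $\gamma=2^{-\Omega(2^n)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply the reduction to a program with the single output $1$. In every
packing, some two centers differ by $v_ee^{i\theta_1}/(2m)$, up to symmetry, where
$0<\theta_1<2^{-2^n}$. The cross product of this vector with $v_e$ is nonzero and
$O(2^{-2^n})$. As $v_e$ has polynomial size, the claim follows.

For (b), use the output $-1$. Placing the frame at $\mathcal X(\varepsilon,\dots,
\varepsilon)$ violates only the brace for $\theta_1\ge0$, with overlaps
$O(2^{-2^n})$. By~\cite[Lemma~2]{MPSSW}, a placement of $s$ circles in the unit
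square with overlaps at most $\epsilon$ can be turned into a packing in a bin of
height $1+s\sqrt{6\epsilon}$.
\end{proof}

\section{Final Remarks}\label{sec:final}

We have shown that the numerical difficulty of circle packing belongs to the
problem itself. A single square bin can force its circles to evaluate an arbitrary
arithmetic circuit. Even when a rational packing exists, it may be too long to
write down. The augmentation in~\cite{MPSSW} cannot be removed from an exact test by
taking $\gamma$ exponentially small.

Our theorem is a lower bound, and it does not assert $\exists\mathbb R$-hardness.
In our instances, the ratio between the largest and smallest radii is polynomial,
but the radii have polynomially many bits. It would be interesting to know whether
the theorem still holds when the radii are written in unary, or when they take only
a constant number of values.

\end{document}
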